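\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}
\newtheorem*{step4}{Step 4}
\newtheorem*{question}{Question}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Finiteness Theorems for Modular Threefolds]{Finiteness Theorems for Modular Non-Rigid Calabi-Yau Threefolds}
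\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Calabi-Yau threefolds whose $p$-adic middle cohomology
contains a two-dimensional Galois representation with Hodge-Tate
weights 0 and 3.  Over $\QQ$ this representation belongs to a newform
of weight 4.  Take a family with any number of moduli and a good
prime $p$, and consider its members with good reduction over all
number fields unramified at $p$.  We show that only finitely many of
them contain such a representation without complex multiplication,
apart from those in finitely many superspecial residue discs.  For
quintics and double octics we show that there are no such discs at
$p=5$.  Thus only finitely many of these threefolds over $\QQ$ with
good reduction at 5 are modular of weight 4.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask how many members of a family of Calabi-Yau
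threefolds can be modular in the way that a rigid threefold is.  Call
a Calabi-Yau threefold $X$ over a number field {\em split} if
$H^3(X_{\Qbar},\QQ_p)$ has a two-dimensional Galois subrepresentation
$V$ with Hodge-Tate weights 0 and 3.  Over $\QQ$ and for $p\geq5$,
the known cases of the Fontaine-Mazur conjecture \cite{bib:Pan} show
that $V$ is attached to a newform of weight 4.

Every rigid Calabi-Yau threefold over $\QQ$ is modular \cite{bib:GY}.
For non-rigid threefolds the issue is whether $V$ exists.  Hulek and
Verrill \cite{bib:HV} and Lee \cite{bib:Lee} found examples in which
elliptic ruled surfaces account for the rest of $H^3$.  Lee's example
is a resolved Horrocks-Mumford quintic with $h^{2,1}=2$, and it carries
the newform of level 5.  Candelas, de la Ossa, Elmi and van Straten
\cite{bib:COES} later found candidates at isolated smooth points of a
one-parameter family, the attractor points of rank two.  They
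suggested that a one-parameter family should have only finitely many
such points.  Particular cases of the splitting have since been proved
by Chen and Scheidegger \cite{bib:CS} and by Xiao and Wu \cite{bib:XW}.

The earlier finiteness results that we know of concern one parameter
and points of bounded degree.  For a family over a curve with large
monodromy, finiteness in bounded degree follows from the open image
theorem of Cadoret and Tamagawa \cite{bib:CT}.  Xiao and Wu showed, by
a computer examination of all the residue discs at $p=31$, that the
pencil of \cite{bib:COES} has exactly one smooth split fibre over
$\QQ$.  Over $\CC$, the theorem of Baldi, Klingler and Ullmo
\cite{bib:BKU} controls atypical Hodge loci of positive period
dimension, but it does not apply to isolated points.

We allow any number of moduli and we put no bound on the degree.  Fix
a family with injective Kodaira-Spencer map, and a prime $p$ outside a
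finite set.  Consider its split fibres with good reduction at an
unramified prime above $p$.  Our main result,
Theorem~\ref{thm:main}, has two principal parts.  The reduction of
such a fibre is either ordinary or one of finitely many superspecial
threefolds.  And over all number fields together, {\em only finitely
many of the fibres with ordinary reduction have $V$ without complex
multiplication.}  We assume nothing about the complex Hodge structure
of these fibres or about algebraic cycles on them.

We then prove that no smooth quintic threefold or double octic in
characteristic 5 is superspecial.  For these two families, with 101
and 149 moduli, the exception therefore disappears
(Theorem~\ref{thm:quintic}).  In particular {\em only finitely many
smooth quintics over $\QQ$ with good reduction at 5, up to isomorphism
over $\Qbar$, contain the 5-adic representation of a weight 4 newform
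in their cohomology.}  Each of them is ordinary at 5 and is determined
by its reduction.

These results fall short of finiteness without local conditions.  We
do not treat bad reduction, ramified primes, or the superspecial discs
of a general family.  We also need $V$ to be a subrepresentation and
not only a subquotient.  This is automatic if $H^3$ is semisimple, as
is conjectured, and it holds in Lee's example because the classes
coming from the ruled surfaces span a nondegenerate subspace.

The proof begins by showing that the ordinary split points are fixed
by one lifting of Frobenius.  This lifting is a version of Dwork's
excellent lifting, studied for Calabi-Yau families by Beukers and
Vlasenko \cite{bib:BV}.  Fu \cite{bib:Fu} has shown, under ordinarity
hypotheses, that attractor points give fixed points of it, and
Proposition~\ref{prop:lift} should be regarded as a form of that
result.  The idea of using Frobenius to study the closure of a set of
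canonical lifts comes from Moonen's work on Shimura varieties
\cite{bib:Moonen}.  The new point is that along such a closure the
periods of the holomorphic form are forced to be polynomials.  We
apply the Ax-Schanuel theorem \cite{bib:BT} to this $p$-adic identity,
in the manner of Lawrence and Venkatesh \cite{bib:LV}, and we find
that $V$ must have complex multiplication.

Section 2 recalls the crystal attached to a family.  In section 3 we
study the reduction of a split threefold and construct the lifting of
Frobenius.  Section 4 treats quintics and double octics in
characteristic 5.  The finiteness theorems are proved in section 5.


\section{The crystal of a family}

\subsection{Good families}

Throughout, $p\geq5$ is a prime, $k=\overline{\FF}_p$, $W=W(k)$ and
$K=W[1/p]$.  We write $\sigma$ for the Frobenius of $W$.  A
Calabi-Yau threefold is a smooth projective geometrically connected
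threefold with trivial canonical bundle and $H^1(\OO)=H^2(\OO)=0$.

Let $Y$ be smooth and of finite type over $\ZZ_{(p)}$, and let
$\pi:\XX\to Y$ be a smooth projective family of Calabi-Yau threefolds.
Put $H=H^3_{dR}(\XX/Y)$, with its Hodge filtration $F^\bullet$ and its
Gauss-Manin connection $\nabla$.

\begin{defn}
The family is {\em good at $p$} if
\begin{enumerate}
\item[(i)] all the sheaves $R^j\pi_*\Omega^i_{\XX/Y}$ are locally free;
\item[(ii)] the Kodaira-Spencer map
$T_{Y/\ZZ_{(p)}}\to R^1\pi_*T_{\XX/Y}=\Hom(F^3,F^2/F^3)$
is injective at every point of $Y$.
\end{enumerate}
\end{defn}

We do not require $Y$ to be geometrically connected.  So a family over
a smooth variety over a number field, with injective Kodaira-Spencer
map, has a model which is good at all but finitely many $p$.  This
applies to an \'etale atlas of any moduli stack of polarized
Calabi-Yau threefolds.

By (i), the Hodge-de Rham spectral sequence degenerates, since it does
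so in characteristic 0, and its formation commutes with base change.
Cup product is a perfect horizontal alternating form
$\langle\ ,\ \rangle$ on $H$, and $F^1=(F^3)^\perp$.  We write
$\omega$ for a local generator of $F^3$.

\subsection{Frobenius}

The facts in this subsection are standard and use only (i).  See
\cite[Theorem 6.2]{bib:Faltings}, which applies because $3\leq p-2$,
and \cite{bib:KatzDwork}.

Take an affine open subset of $Y$ with \'etale coordinates
$t_1,\dots,t_d$, over which $H$ has a basis adapted to $F^\bullet$.
Let $R$ be the $p$-adic completion of its coordinate ring tensored
with $W$.  We call $R$ a {\em chart}, and we write $H$ also for
$H\otimes R$.  Each $\sigma$-linear lifting $\psi$ of Frobenius to $R$
gives a horizontal $\psi$-linear map $\varphi_\psi:H\to H$ with
\begin{equation}\label{eq:div}
\varphi_\psi(F^i)\subset p^iH,\qquad
\langle\varphi_\psi a,\varphi_\psi b\rangle=p^3\psi\langle a,b\rangle.
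\end{equation}
Moreover $H$ is {\em strongly divisible}: if the $e_{ij}\in F^i$ form
an adapted basis, then the $p^{-i}\varphi_\psi(e_{ij})$ form a basis
of $H$.

For a point $y:R\to W$, the fibre $H_y$ is the crystalline cohomology
of the reduction of $X_y$.  Its Frobenius is given by Taylor's formula
\begin{equation}\label{eq:taylor}
\varphi_y(y^*e)=\sum_{\alpha}
\frac{\bigl(\sigma y(t)-y\psi(t)\bigr)^\alpha}{\alpha!}\,
y^*\varphi_\psi(\nabla^\alpha e),
\end{equation}
where $\nabla^\alpha=\prod_i\nabla_{\partial/\partial t_i}^{\alpha_i}$.
The map $\varphi_y$ also satisfies (\ref{eq:div}).  If
$y\psi=\sigma y$, then $\varphi_y$ is simply the specialization of
$\varphi_\psi$.

\subsection{Ordinary and superspecial points}

Let $e_0\in H$ generate $H/F^1$.  The image of $\varphi_\psi$ in
$H/pH$ generates a line subbundle $C$, independent of $\psi$.  Its
generator $c=\varphi_\psi(e_0)$ is horizontal modulo $p$.  The
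function
\[
h=\langle\omega,c\rangle\in R/pR
\]
is the {\em Hasse invariant}.  Up to a unit it is the matrix of
Frobenius on $H^3(\OO)$.

\begin{defn}
A point $x\in Y(k)$ is {\em ordinary} if $h(x)\neq0$.  It is {\em
superspecial} if $C_x=F^3_x$.
\end{defn}

Both properties depend only on the threefold $X_x$.  Note that
``ordinary'' is meant in the weak sense: we put no condition on the
middle slopes.  The next lemma belongs to the circle of ideas in
\cite{bib:Ogus} and \cite{bib:GK}.

\begin{lem}\label{lem:ss}
At a superspecial point, $h$ vanishes to order at least 3.  Under
{\rm (ii)}, the set of superspecial points of $Y(k)$ is finite.
\end{lem}

\begin{proof}
We have $\partial^\alpha h=\langle\nabla^\alpha\omega,c\rangle$, and
$\nabla^\alpha\omega\in F^1$ for $|\alpha|\leq2$.  This proves the
first statement.  The superspecial points are the zeros of the section
$\omega$ of $(H/pH)/C$, which is a bundle with connection.  At such a
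zero, the derivative of this section is the Kodaira-Spencer map.  If
that map is injective, the zero is isolated.
\end{proof}

Suppose that $h$ is a unit on the chart $R$.  Then $H=U\oplus F^1$,
where $U$ is the {\em unit root subcrystal}
\cite[Theorem 4.1]{bib:KatzDwork}.  It is a horizontal line subbundle
lifting $C$, and it is stable under every $\varphi_\psi$.  Its fibre
$U_y$ is the slope 0 part of $H_y$.  We put $Q=H/U$.  Since $U$ lifts
$C$, we have
\begin{equation}\label{eq:Q}
\varphi_\psi(Q)\subset pQ,\qquad \varphi_y(Q_y)\subset pQ_y.
\end{equation}


\section{Split threefolds}

\subsection{The two-dimensional piece}

We normalize Hodge-Tate weights to be the jumps of the filtration on
$D_{dR}$, so that those of $H^3$ lie between 0 and 3.

\begin{defn}
Let $E$ be a number field and $\pp$ a prime of $E$ above $p$.  A
Calabi-Yau threefold $X/E$ is {\em split} (relative to $\pp$) if
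$H^3(X_{\Qbar},\QQ_p)$ has a two-dimensional $G_E$-stable subspace $V$
whose Hodge-Tate weights at $\pp$ are 0 and 3.  We call $V$ {\em
non-CM} if its restriction to every open subgroup of $G_E$ is
absolutely irreducible.
\end{defn}

The plane $D_{dR}(V)$ meets $F^1$ exactly in $F^3$.  Hence cup product
is nondegenerate on $V$.  If $V$ is non-CM, then the Zariski closure
of the image of any open subgroup contains $SL(V)$, so
$\mathfrak{sl}(V)$ is irreducible under that subgroup.

Suppose that $E=\QQ$ and that $H^3(X_{\Qbar},\overline{\QQ}_p)$
contains the representation attached to a newform of weight 4.  This
representation is irreducible, and the weight 0 occurs only once in
$H^3$.  So the subspace equals all of its conjugates over $\QQ_p$, and
$X$ is split.

We need a local version of the definition.  Call $y\in Y(W)$ a {\em
split point} if $H_y\otimes K$ contains a $\varphi_y$-stable plane $P$
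such that $\omega\in P$ and the determinant of $\varphi_y$ on $P$ has
valuation 3.  Suppose that $\pp$ is unramified and that
$y\in Y(\OO_{E,\pp})$ has split generic fibre.  Then any embedding
$E_\pp\to K$ makes $y$ a split point.  Indeed the crystalline
comparison theorem and weak admissibility show that
$P=D_{cris}(V)\otimes K$ has the required properties.

\subsection{Reduction modulo $p$}

\begin{prop}\label{prop:red}
The reduction of a split point $y$ is ordinary or superspecial.  In
the ordinary case $P\cap H_y=W\omega\oplus U_y$, so that
$\varphi_y(\omega)$ is a multiple of $\omega$ in $Q_y$.
\end{prop}

\begin{proof}
The lattice $L=P\cap H_y$ is a direct summand of $H_y$.  Choose a
basis $\omega,e$ of $L$.  By (\ref{eq:div}) the vectors
$p^{-3}\varphi_y(\omega)$ and $\varphi_y(e)$ lie in $L$.  By the
condition on the determinant they form a basis of $L$.

Thus $\varphi_y(e)$ is nonzero modulo $p$.  Writing $x$ for the
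reduction of $y$, we deduce that $C_x\subset L/pL$ and that
$e\notin F^1_x$.  The latter means that $(L/pL)\cap F^1_x=F^3_x$.  If
$h(x)=0$, then $C_x\subset F^1_x$, and so $C_x=F^3_x$.

If $h(x)\neq0$, then $\varphi_y$ is bijective on $C_x$.  So $L$ has a
nonzero direct summand of slope 0, which must be $U_y$.  Since $U_y$
is complementary to $F^1$, we get $L=W\omega\oplus U_y$.
\end{proof}

\subsection{A lifting of Frobenius}

\begin{prop}\label{prop:lift}
Let the family be good at $p$.  Every ordinary point of $Y(k)$ lies in
a chart $R$, on which $h$ is a unit, with a $\sigma$-linear lifting
$\Phi$ of Frobenius such that
\[
y\Phi=\sigma y
\]
for every split point $y:R\to W$.  An ordinary point lifts to at most
one split point.
\end{prop}

\begin{proof}
Choose a chart on which $h$ is a unit, and an adapted basis
$e_0,e_{1j},e_{2j},\omega$ with $e_0\in U$.  Write
$\nabla_{\partial/\partial t_i}\omega\equiv\sum_j\kappa_{ji}e_{2j}$
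modulo $F^3$.  By (ii), after shrinking the chart and renumbering, the
matrix $(\kappa_{ji})_{1\leq i,j\leq d}$ is invertible.

Let $\psi$ be the lifting with $\psi(t_i)=t_i^p$.  The vectors
\[
b_3=p^{-3}\varphi_\psi(\omega),\qquad
b_{2j}=p^{-2}\varphi_\psi(e_{2j}),\qquad
b_{1j}=p^{-1}\varphi_\psi(e_{1j})
\]
form a basis of $Q$.  Let $a_3,a_{2j},a_{1j}$ be the coordinates of
$\omega$ in this basis.  Pairing with $\varphi_\psi(e_0)\in U$ and
using (\ref{eq:div}), we find that
$h\equiv a_3\,\psi\langle\omega,e_0\rangle$ modulo $p$.  Hence $a_3$
is a unit.

Introduce variables $\delta_1,\dots,\delta_d$ and the series with
coefficients in $Q[1/p]$
\[
\Theta(\delta)=\sum_\alpha\frac{p^{|\alpha|-3}}{\alpha!}\,
\varphi_\psi(\nabla^\alpha\omega)\,\delta^\alpha.
\]
The coefficients with $|\alpha|\leq2$ lie in $Q$ by Griffiths
transversality.  Those with $|\alpha|=2$ are, modulo $p$, combinations
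of the $b_{1j}$.  By (\ref{eq:Q}), those with $|\alpha|\geq3$ lie in
$(p^{|\alpha|-2}/\alpha!)Q$.  Since $p\geq5$, they are divisible by
$p$ and tend to zero.  So the coordinates of $\Theta$ are restricted
power series over $R$, and
\[
\Theta_3\equiv1,\qquad
\Theta_{2j}\equiv\sum_i\psi(\kappa_{ji})\delta_i\pmod p.
\]
It follows that the system
\begin{equation}\label{eq:system}
a_3\,\Theta_{2j}(\delta)=a_{2j}\,\Theta_3(\delta),\qquad 1\leq j\leq d,
\end{equation}
is linear and invertible modulo $p$.  By Hensel's lemma it has a unique
solution $(g_1,\dots,g_d)$ in $R^d$.  Its specialization at any point
$y:R\to W$ likewise has the unique solution $(y(g_i))$ in $W^d$.
Define $\Phi$ by $\Phi(t_i)=t_i^p+pg_i$.

Now let $y$ be split, and put
$\delta_i=(\sigma y(t_i)-y(t_i)^p)/p$.  By (\ref{eq:taylor}), the value
of $\Theta$ at $(y,\delta)$ is the class of $p^{-3}\varphi_y(\omega)$.
By Proposition~\ref{prop:red} this is proportional to $\omega$.  So
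$\delta$ satisfies (\ref{eq:system}) at $y$, and $\delta_i=y(g_i)$.
The maps $y\Phi$ and $\sigma y$ therefore agree modulo $p$ and on the
\'etale coordinates.  Hence they are equal.

Finally, if two points are congruent modulo $p^n$ with $n\geq1$, their
composites with $\Phi$ are congruent modulo $p^{n+1}$.  So two
solutions of $y\Phi=\sigma y$ with the same reduction coincide.
\end{proof}

Note that (\ref{eq:system}) consists of only some of the equations
satisfied by a split point.  We will use all of them in section 5.


\section{Quintics and double octics in characteristic 5}

\subsection{The two families}

A {\em double octic} will mean a double cover $X$ of $\PP^3$ branched
along a smooth surface $D$ of degree 8.

\begin{lem}\label{lem:atlas}
The moduli stacks of smooth quintic threefolds and of double octics
over $\ZZ_{(p)}$ have \'etale atlases $Y$ of finite type whose
universal families are good at $p$.
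\end{lem}

\begin{proof}
The Hodge numbers of a smooth hypersurface do not depend on the
characteristic \cite[Th\'eor\`eme 1.5]{bib:SGA}.  For a double octic,
the direct image of $\Omega^i_X$ on $\PP^3$ is
$\Omega^i\oplus\Omega^i(\log D)(-4)$.  The second summand is an
extension of $\Omega^{i-1}_D(-4)$ by $\Omega^i(-4)$, so by the
vanishing statement of the same theorem its $H^j$ is zero for $i+j<3$.
Serre duality and the constancy of Euler characteristics now show that
all Hodge numbers are constant.  This gives (i) over any reduced base.

In particular $H^0(T_X)=H^0(\Omega^2_X)=0$.  Each stack is the
quotient of the space of smooth equations by a smooth group, so each
is a smooth Deligne-Mumford stack of finite type.  For a quintic, the
tangent space of the stack is the cokernel of
$H^0(T_{\PP^4}|_X)\to H^0(\OO_X(5))$.  For a double octic it is
$H^1(T_{\PP^3}(-\log D))$, the part of $H^1(T_X)$ fixed by the
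involution.  Both inject into $H^1(T_X)$, which gives (ii).
\end{proof}

For the rest of this section $p=5$.

\subsection{Double octics}

\begin{prop}\label{prop:octic}
No double octic in characteristic 5 is superspecial.
\end{prop}

\begin{proof}
For the threefold $z^2=g(x_0,\dots,x_3)$, the group $H^3(\OO)$ is
spanned by the \v Cech class $z/(x_0x_1x_2x_3)$.  Since $z^5=zg^2$, the
Hasse invariant is the coefficient of $(x_0x_1x_2x_3)^4$ in $g^2$.
This is a nonzero quadratic form on the space of octics, so it cannot
vanish to order 3 at any point.  Now apply Lemma~\ref{lem:ss}.
\end{proof}

\subsection{Quintics}

The Hasse invariant of the quintic $f=0$ is the coefficient of
$(x_0\cdots x_4)^4$ in $f^4$ \cite[2.3.7]{bib:KatzAlg}.  It has degree
4, so we need a different argument.  Let
$\nn=(x_0^5,\dots,x_4^5)$.  This ideal does not depend on the choice of
linear coordinates.  The following criterion is of the kind found by
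Bhatt and Singh \cite{bib:BS} in larger characteristic.

\begin{lem}\label{lem:square}
A smooth quintic $X=\{f=0\}$ over $k$ is superspecial if and only if
$f^2\in\nn$.
\end{lem}

\begin{proof}
We work with the family of all smooth quintic forms.  The second
derivative of $h$ in the directions $a,b$ is 12 times the coefficient
of $(x_0\cdots x_4)^4$ in $f^2ab$.  These all vanish if and only if
$f^2\in\nn$, and then $h$ and its first derivatives vanish too.
Lemma~\ref{lem:ss} gives one implication.  For the other, it is enough
to show that the $\nabla^\alpha\omega$ with $|\alpha|\leq2$ span
$F^1$, since then $c\in(F^1)^\perp=F^3$.

Put $T=T_{\PP^4}|_X$, and consider the sequences
\[
0\to T_X\to T\to\OO_X(5)\to0,\qquad
0\to\wedge^2T_X\to\wedge^2T\to T_X(5)\to0.
\]
The first derivatives of $\omega$ in $F^2/F^3$, and the second
derivatives in $F^1/F^2$, are given up to sign by the coboundary maps
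\[
H^0(\OO_X(5))\to H^1(T_X),\qquad
H^0(\OO_X(10))\to H^1(T_X(5))\to H^2(\wedge^2T_X).
\]
Their cokernels inject into $H^1(T)$, $H^1(T(5))$ and $H^2(\wedge^2T)$.
These groups vanish by Bott's formula, because
$T_{\PP^4}=\Omega^3(5)$ and $\wedge^2T_{\PP^4}=\Omega^2(5)$.
\end{proof}

\begin{prop}\label{prop:quintic}
No smooth quintic threefold in characteristic 5 is superspecial.
\end{prop}

\begin{proof}
Suppose that $f=0$ is smooth and superspecial.  Let $\Lambda$ be the
five-dimensional space of fifth powers of linear forms.  By
Lemma~\ref{lem:square}, every smooth member of the affine space
$f+\Lambda$ is superspecial.  Call a point of $\PP^4$ {\em critical}
if all the partial derivatives of $f$ vanish there.

\begin{step1}
There is exactly one critical point.
\end{step1}

In characteristic 5, Euler's relation shows that the differential of a
quintic form in $r\geq1$ variables is a section of
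$\Omega^1_{\PP^{r-1}}(5)$.  The top Chern number of this bundle is
\begin{equation}\label{eq:chern}
\frac{4^r-(-1)^r}{5}\neq0,
\end{equation}
so the section has a zero.  In particular $f$ has a critical point.

On the smooth part of $f+\Lambda$ the line $F^3=C$ is horizontal.  So
$\Lambda$ lies in the kernel of the Kodaira-Spencer map, which is
spanned by $f$ and the $x_i\,\partial f/\partial x_j$.  Hence a
subspace of $\Lambda$ of dimension at least 4 lies in the ideal of the
partial derivatives.  Four independent linear forms therefore vanish at
every critical point.

\begin{step2}
A nontrivial one-parameter subgroup of $GL_5$ fixes $f$ modulo
$\Lambda$.
\end{step2}

Let $G\subset GL_5$ be the reduced stabilizer of the class of $f$
modulo $\Lambda$.  By Lemmas \ref{lem:ss} and \ref{lem:atlas}, there
are finitely many superspecial quintics up to projective equivalence.
So the smooth members of $f+\Lambda$ form finitely many $G$-orbits,
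and the identity component $G^0$ has a dense orbit in $f+\Lambda$.

The group $G$ fixes the critical point.  Evaluation at a vector
representing this point is a nonconstant function on $f+\Lambda$, and
it transforms under $G$ by a character.  Because of the dense orbit,
this character is nontrivial on $G^0$.  So $G^0$ contains a nontrivial
torus.

\begin{step3}
In suitable coordinates
$f\equiv\sum_{j=1}^4c_jx_{j-1}x_j^4$ modulo $\Lambda$, with all
$c_j\neq0$.
\end{step3}

Diagonalize the subgroup of Step 2, so that $x_i$ has weight
$u_i\in\ZZ$.  Every monomial of $f$ other than the $x_i^5$ has weight
0.  Let $m(u)$ be the number of coordinates of weight $u$.  When
$m(u)>0$, let $\PP_u\cong\PP^{m(u)-1}$ be the subspace on which all the
other coordinates vanish.

On $\PP_u$ the derivative $\partial f/\partial x_j$ vanishes unless
$u_j=-4u$.  Hence $\PP_u$ contains a critical point if $m(-4u)<m(u)$,
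and it consists of critical points if $m(-4u)=0$.  If 0 is a weight,
then $\PP_0$ contains a critical point by (\ref{eq:chern}).

Number the coordinates so that $|u_0|$ is maximal.  Then $m(-4u_0)=0$,
so $\PP_{u_0}$ is the unique critical point and $m(u_0)=1$.  Every
other weight $u$ must therefore be nonzero and satisfy
$m(u)\leq m(-4u)$.  It follows that, after renumbering,
$u_j=(-4)^{-j}u_0$ for $0\leq j\leq4$.

Consider a monomial of degree 5 and weight 0, and let $x_j$ be its
variable of largest index.  The exponent of $x_j$ is divisible by 4, so
the monomial is $x_{j-1}x_j^4$.  Its coefficient in $f$ is nonzero,
since otherwise $\PP_{u_j}$ would be critical.  This completes Step 3.

\medskip
Modulo $\nn$, the form $f^2$ now contains the term
$2c_1c_3\,x_0x_1^4x_2x_3^4$.  This contradicts Lemma~\ref{lem:square}.
\end{proof}


\section{Proof of finiteness}

\subsection{Monodromy and the Ax-Schanuel theorem}

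We return to a general $p\geq5$.  Fix embeddings of $\Qbar$ in $\CC$
and in $\overline K$, and an isomorphism $\overline K\cong\CC$
compatible with them.

Let $Z$ be a smooth irreducible quasi-projective variety over $\Qbar$
carrying a family of Calabi-Yau threefolds, and let $y\in Z(\Qbar)$.
Let $M$ be the identity component of the Zariski closure of the
monodromy group on $H^3(X_y,\CC)$, and let $\lie$ be its Lie algebra.
The group $M$ is semisimple \cite[4.2.9]{bib:Hodge2}.  The $M$-orbit
$\check D$ of the Hodge filtration of $X_y$ is a projective variety,
and the multivalued period map of $Z$ takes its values in $\check D$.
We use the following form of \cite[Theorem 1.1]{bib:BT}.

\begin{thm}\label{thm:AS}
(Bakker-Tsimerman) Let $B\subset\check D$ be a closed algebraic subset.
Let $S$ be an irreducible analytic germ in $Z(\CC)$ which is Zariski
dense in $Z$, and which a branch of the period map sends into $B$.
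Then
\[
\dim S\leq\dim Z-{\rm codim}_{\check D}B.
\]
\end{thm}

To obtain this from the statement in \cite{bib:BT}, intersect
$Z\times B$ with the graph of the period map.  A component of larger
than the expected dimension projects into a proper algebraic
subvariety of $Z$.

We also need the well-known fact that $\lie$ has realizations in the
other cohomology theories.

\begin{lem}\label{lem:real}
For a sufficiently large number field $E$, there is a $G_E$-stable Lie
subalgebra $\lie_p\subset\mathfrak{sp}(H^3(X_{y,\Qbar},\QQ_p))$ with
$D_{dR}(\lie_p)\otimes\CC=\lie$.  Here $D_{dR}$ is taken at the prime
of $E$ determined by $\Qbar\subset\overline K$.
\end{lem}

\begin{proof}
After a finite \'etale cover of $Z$ we may assume that the Zariski
closure of the monodromy group is $M$.  Let $E$ be a field of
definition for the family and for $y$.  Since $M$ is reductive and
$H^3$ is self-dual, $\lie$ is the annihilator of the spaces of
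invariants $I_n\subset(H^3)^{\otimes n}$ for $n\geq1$.

Let $T_n$ be a smooth projective compactification over $E$ of the
$n$-th fibre power of the family.  By the theorem of the fixed part
\cite[4.1.1]{bib:Hodge2}, $I_n$ is the image of
\[
H^{3n}(T_n)\longrightarrow H^{3n}(X_y^n)\longrightarrow
H^3(X_y)^{\otimes n}.
\]
These maps are defined in Betti, de Rham and \'etale cohomology, and
they commute with the complex and the $p$-adic comparison
isomorphisms.  Take $\lie_p$ to be the annihilator of their images in
\'etale cohomology.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $\XX\to Y$ be a family of Calabi-Yau threefolds which is good at
$p\geq5$.  Consider all triples $(E,\pp,y)$, where $E\subset\Qbar$ is a
number field, $\pp$ is a prime of $E$ unramified over $p$, and
$y\in Y(\OO_{E,\pp})$ is a point such that $X_y$ is split relative to
$\pp$.
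\begin{enumerate}
\item The reduction of $y$ is either ordinary or one of the finitely
many superspecial points of $Y(k)$.
\item The triples with ordinary reduction and $[E:\QQ]$ bounded give
finitely many points of $Y(\Qbar)$.
\item The triples with ordinary reduction and $V$ non-CM, with no
bound on $[E:\QQ]$, give finitely many points of $Y(\Qbar)$.
\end{enumerate}
\end{thm}

\begin{proof}
Each point has finitely many Galois conjugates.  So we may assume that
$\pp$ is the prime determined by $\Qbar\subset\overline K$, and regard
$y$ as a split point in $Y(W)$.  Part (1) follows from
Proposition~\ref{prop:red} and Lemma~\ref{lem:ss}.  In part (2) there
are finitely many possible reductions, and each lifts at most once by
Proposition~\ref{prop:lift}.

Suppose that (3) is false.  The ordinary locus is covered by finitely
many charts as in Proposition~\ref{prop:lift}.  So one of them,
$(R,\Phi)$, contains an infinite set $\Sigma$ of the points in
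question.  Passing to a subset, we may assume that $\Sigma$ is a
Zariski dense subset of a smooth irreducible quasi-projective
subvariety $Z\subset Y_{\Qbar}$ of positive dimension.  We reach a
contradiction in four steps.

\begin{step1}
For some $y\in\Sigma$ there is a smooth $\Phi$-stable formal germ at
$y$, Zariski dense in $Z_K$, on which $\varphi_\Phi(\omega)$ is
proportional to $\omega$ in $Q$.
\end{step1}

The affinoid algebra $R[1/p]$ is noetherian.  So the closure of
$\Sigma$ in its spectrum has finitely many irreducible components, and
the points of $\Sigma$ are dense in each.  For one of the components,
these points are still Zariski dense in $Z$.  Replace $\Sigma$ by this
subset, and let $I\subset R[1/p]$ be the ideal of functions vanishing
on $\Sigma$.  Then $A=R[1/p]/I$ is a domain.

Affinoid algebras are excellent, so the regular locus of $A$ is open
and nonempty.  It therefore contains some $y\in\Sigma$.  The
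completion $\hat A$ at $y$ is a power series ring over $K$, say in $r$
variables, with maximal ideal $\mm$.  The map $A\to\hat A$ is
injective.  So a regular function on the affine open set defining the
chart vanishes in $\hat A$ if and only if it vanishes on $\Sigma$.
Thus the germ defined by $\hat A$ lies in $Z_K$ and is Zariski dense
in it.

Every $y'\in\Sigma$ satisfies $y'\Phi=\sigma y'$.  Hence $\Phi$
preserves $I$ and the maximal ideal of $y$, and so it acts on
$\hat A$.  Moreover $\varphi_\Phi$ specializes to $\varphi_{y'}$ at
each $y'\in\Sigma$.  By Proposition~\ref{prop:red}, the section
$\varphi_\Phi(\omega)\wedge\omega$ of $\wedge^2Q$ vanishes on $\Sigma$.
So it vanishes over $\hat A$.

\begin{step2}
The periods of $\omega$ along this germ, suitably normalized, are
polynomials in suitable coordinates.
\end{step2}

Formal horizontal sections identify $H\otimes\hat A$ with
$H_y\otimes\hat A$.  Under this identification $\varphi_\Phi$ becomes
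$\varphi_y\otimes\Phi$, and $U$ becomes $U_y\otimes\hat A$.

The plane $P$ has slopes 0 and 3.  Choose a basis $u,v$ of $P$ with
$\varphi_yu=u$ and $\varphi_yv=p^3v$, and put $N=P^\perp$.  Then
$H_y\otimes K=P\oplus N$.  The slopes of $N$ are at least 1 by
(\ref{eq:Q}).  By duality they are at most 2.

At $y$, the vector $\omega$ lies in $P$ but not in $Ku$.  After
multiplying it by a unit of $\hat A$, we may write
\[
\omega=v+w+zu,\qquad w\in N\otimes\mm,\quad z\in\hat A.
\]
Step 1 then says that $\varphi_\Phi(\omega)\equiv p^3\omega$ modulo
$\hat Au$.  Consider the $K$-linear map
\[
\lambda:N\longrightarrow\mm,\qquad
\lambda(n)=\langle n,\omega\rangle=\langle n,w\rangle.
\]
Since $N$ is orthogonal to $u$, formula (\ref{eq:div}) gives
\[
p^3\lambda(\varphi_yn)=\langle\varphi_yn,\varphi_\Phi\omega\rangle
=p^3\Phi(\lambda(n)).
\]
So $\lambda$ commutes with Frobenius.

The induced map $N\to\mm/\mm^2$ is surjective.  For otherwise some
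nonzero tangent vector $\partial$ of the germ at $y$ would kill $w$.
Then $\nabla_\partial\omega$ would lie in $F^2\cap Ku=0$, contrary to
(ii).

Isocrystals over $k$ are semisimple, so there is a $\varphi_y$-stable
subspace $N'\subset N$ which maps isomorphically onto $\mm/\mm^2$.  The
images $s_1,\dots,s_r$ under $\lambda$ of a basis of $N'$ are
coordinates on the germ.  They give a Frobenius-equivariant
isomorphism
\[
\hat A\cong\prod_{j\geq0}\Sym^jN'.
\]
The slopes of $\Sym^jN'$ are at least $j$, while those of $N$ are at
most 2.  Hence the components of $\lambda$ in degrees $j\geq3$ are
zero.  In other words, $w$ is a polynomial of degree at most 2 in the
$s_i$.  Griffiths transversality gives
\[
0=\langle\omega,d\omega\rangle
=\langle w,dw\rangle+\langle v,u\rangle\,dz,
\]
so $z$ is a polynomial as well.

\begin{step3}
At $y$ we have $\lie\,\omega\subset F^2$, and some $\xi\in\lie$
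satisfies $\xi\omega=\omega$.
\end{step3}

Extend scalars to $\CC$.  The formal germ remains Zariski dense,
because power series which are linearly independent over $K$ remain so
over $\CC$.  By Step 2, along this germ the line $F^3$ stays in a
closed subvariety $B_0\subset\PP(H^3(X_y,\CC))$ of dimension at most
$r$.

The condition $F^3\in B_0$ defines an analytic germ in $Z(\CC)$ at
$y$, and its completion contains our formal germ.  The formal germ is
integral, so it lies in the completion of one irreducible component
$S$.  Then $\dim S\geq r$, and $S$ is Zariski dense in $Z$.

Let $O\subset\PP(H^3(X_y,\CC))$ be the $M$-orbit of the line $F^3$.  It
is the image of $\check D$ under an equivariant map.  Let
$B\subset\check D$ be the inverse image of $B_0\cap O$, which has
codimension at least $\dim O-r$.  Theorem~\ref{thm:AS} gives
\[
r\leq\dim Z-(\dim O-r),
\]
that is, $\dim O\leq\dim Z$.

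By (ii), the local map $Z(\CC)\to O$ given by $F^3$ is an immersion.
So its derivative at $y$ is onto the tangent space of $O$.  By
Griffiths transversality we conclude that $\lie\,\omega\subset F^2$.

The orbit $O$ is projective, so the stabilizer of $F^3$ is a parabolic
subgroup of $M$, and it is connected.  Suppose that its Lie algebra
killed $\omega$.  Then the orbit of the vector $\omega$ would be a
connected projective variety in an affine space, hence a point.  This
is impossible, since $\dim O=\dim Z>0$.  So the required $\xi$ exists.

\begin{step4}
The representation $V$ attached to $y$ cannot be non-CM.
\end{step4}

Enlarge $E$ as in Lemma~\ref{lem:real}; ramification no longer
matters.  Let $e$ be the orthogonal projection of
$H^3(X_{y,\Qbar},\QQ_p)$ onto $V$.  The linear map
\[
\lie_p\longrightarrow\mathfrak{sp}(V)=\mathfrak{sl}(V),\qquad
\eta\longmapsto e\eta|_V
\]
is $G_E$-equivariant.  Applying the exact functor $D_{dR}$ and
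extending scalars, we obtain the map $\lie\to\mathfrak{sl}(P_\CC)$
given by the same formula.

This map is not zero, since $e\xi\omega=\omega$.  On the other hand
$e$ preserves the Hodge filtration, so for every $\eta\in\lie$ we have
\[
e\eta\,\omega\in e(F^2)\subset P_\CC\cap F^2=\CC\omega.
\]
Hence the map is not surjective.  The image of $\lie_p$ is thus a
nonzero proper subrepresentation of $\mathfrak{sl}(V)$.  This
contradicts the choice of $\Sigma$.
\end{proof}

\begin{rem}
The non-CM hypothesis in (3) is necessary.  Let $J$ run over a modular
family of elliptic curves with level structure prime to $p$, and take
Borcea's crepant resolution of $J^3/(\ZZ/2)^2$.  The canonical lift of
an ordinary curve over a finite field has complex multiplication, and
it is defined over a number field unramified at $p$.  If $\chi$ is its
Hecke character, then $\chi^3\oplus\overline\chi^3$ occurs in $H^3$.
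So this family has infinitely many ordinary split fibres.
\end{rem}

\subsection{Quintics and double octics}

We say that a quintic or a double octic over $E$ has {\em good
reduction} at $\pp$ if it has an equation over $\OO_{E,\pp}$ whose
reduction is smooth.

\begin{thm}\label{thm:quintic}
Consider the smooth quintic threefolds and double octics $X$ over
number fields $E$ which have good reduction at some unramified prime
$\pp$ above 5 and are split relative to $\pp$.  Count them up to
isomorphism over $\Qbar$.
\begin{enumerate}
\item Every such $X$ has ordinary reduction at $\pp$.
\item Only finitely many have $V$ non-CM.
\item Only finitely many, with or without CM, have $[E:\QQ]$ below a
given bound.
\end{enumerate}
In particular, among those over $\QQ$ with good reduction at 5, fewer
than $5^{126}$ quintics and fewer than $5^{165}$ double octics contain
the 5-adic representation of a weight 4 newform in $H^3$.
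\end{thm}

\begin{proof}
Let $Y$ be an atlas as in Lemma~\ref{lem:atlas}.  It is \'etale and
surjective over the moduli stack.  So after a finite extension of $E$,
unramified at a chosen prime above $\pp$, the threefold $X$ is the
fibre at a point of $Y(\OO_{E,\pp})$.  By Propositions
\ref{prop:octic} and \ref{prop:quintic}, $Y(k)$ has no superspecial
points.  Parts (1) and (2) now follow from Theorem~\ref{thm:main}.

For (3) we may again take $\pp$ to be the prime determined by
$\Qbar\subset\overline K$.  Suppose that two of our threefolds have the
same equation modulo $\pp$.  They define split points of $Y(W)$ which
can be chosen to lift the same point of $Y(k)$.  These points are equal
by Proposition~\ref{prop:lift}.  So the threefolds are isomorphic over
$\overline K$, and hence over $\Qbar$.  There are finitely many
equations over finite fields of bounded degree, which proves (3).  The
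last statement follows because the spaces of quintic and octic forms
have dimensions 126 and 165.
\end{proof}

\begin{rem}
Superspecial reduction does occur at other primes.  Maschke's octic
\[
\sum_ix_i^8+14\sum_{i<j}x_i^4x_j^4+168\,x_0^2x_1^2x_2^2x_3^2
\]
defines a split double octic \cite{bib:BvG}, \cite{bib:Schutt}.  It has
bad reduction at 5, so Theorem~\ref{thm:quintic} does not cover it.
Modulo 7 it becomes the Fermat double octic, whose Hasse invariant is
zero.  By Proposition~\ref{prop:red} this reduction is superspecial.
\end{rem}

\begin{question}
Can a superspecial residue disc contain infinitely many split fibres
with $V$ non-CM?
\end{question}

\begin{thebibliography}{99}

\bibitem{bib:BT} B. Bakker and J. Tsimerman, {\em The Ax-Schanuel
conjecture for variations of Hodge structures}, Invent. Math. 217
(2019).

\bibitem{bib:BKU} G. Baldi, B. Klingler and E. Ullmo, {\em On the
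distribution of the Hodge locus}, Invent. Math. 235 (2024).

\bibitem{bib:BV} F. Beukers and M. Vlasenko, {\em Dwork crystals III:
from excellent Frobenius lifts towards supercongruences},
arXiv:2105.14841.

\bibitem{bib:BS} B. Bhatt and A. K. Singh, {\em The F-pure threshold of
a Calabi-Yau hypersurface}, Math. Ann. 362 (2015).

\bibitem{bib:BvG} G. Bini and B. van Geemen, {\em Geometry and
arithmetic of Maschke's Calabi-Yau threefold}, Commun. Number Theory
Phys. 5 (2011).

\bibitem{bib:CT} A. Cadoret and A. Tamagawa, {\em A uniform open image
theorem for $\ell$-adic representations, II}, Duke Math. J. 162 (2013).

\bibitem{bib:COES} P. Candelas, X. de la Ossa, M. Elmi and D. van
Straten, {\em A one parameter family of Calabi-Yau manifolds with
attractor points of rank two}, JHEP 10 (2020), 202.

\bibitem{bib:CS} Y. Chen and E. Scheidegger, {\em Rank-two attractors
and modularity for a mirror bicubic}, arXiv:2611.30234.

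\bibitem{bib:Hodge2} P. Deligne, {\em Th\'eorie de Hodge II}, Publ.
Math. IH\'ES 40 (1971).

\bibitem{bib:SGA} P. Deligne, {\em Cohomologie des intersections
compl\`etes}, SGA 7 II, Expos\'e XI, Lecture Notes in Math. 340, 1973.

\bibitem{bib:Faltings} G. Faltings, {\em Crystalline cohomology and
$p$-adic Galois-representations}, in Algebraic Analysis, Geometry, and
Number Theory, Johns Hopkins Univ. Press, 1989.

\bibitem{bib:Fu} Y. Fu, {\em $p$-adic rigidity, supercongruences, and
canonical lifts in Calabi-Yau families}, arXiv:2609.36045.

\bibitem{bib:GK} G. van der Geer and T. Katsura, {\em An invariant for
varieties in positive characteristic}, arXiv:math/0201246.

\bibitem{bib:GY} F. Gouv\^ea and N. Yui, {\em Rigid Calabi-Yau
threefolds over $\QQ$ are modular}, Expo. Math. 29 (2011).

\bibitem{bib:HV} K. Hulek and H. Verrill, {\em On modularity of rigid
and nonrigid Calabi-Yau varieties associated to the root lattice
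$A_4$}, Nagoya Math. J. 179 (2005).

\bibitem{bib:KatzAlg} N. Katz, {\em Algebraic solutions of differential
equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18
(1972).

\bibitem{bib:KatzDwork} N. Katz, {\em Travaux de Dwork}, S\'eminaire
Bourbaki, Expos\'e 409, Lecture Notes in Math. 317, 1973.

\bibitem{bib:LV} B. Lawrence and A. Venkatesh, {\em Diophantine
problems and $p$-adic period mappings}, Invent. Math. 221 (2020).

\bibitem{bib:Lee} E. Lee, {\em A modular non-rigid Calabi-Yau
threefold}, arXiv preprint, August 2005.

\bibitem{bib:Moonen} B. Moonen, {\em Linearity properties of Shimura
varieties, II}, Compositio Math. 114 (1998).

\bibitem{bib:Ogus} A. Ogus, {\em On the Hasse locus of a Calabi-Yau
family}, Math. Res. Lett. 8 (2001).

\bibitem{bib:Pan} L. Pan, {\em The Fontaine-Mazur conjecture in the
residually reducible case}, J. Amer. Math. Soc. 35 (2022).

\bibitem{bib:Schutt} M. Sch\"utt, {\em Modularity of Maschke's octic
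and Calabi-Yau threefold}, Commun. Number Theory Phys. 5 (2011).

\bibitem{bib:XW} Y. Xiao and Z. Wu, {\em Rational Hodge splitting and
Galois uniqueness for a Hulek-Verrill threefold}, arXiv:2612.04977.

\end{thebibliography}

\end{document}
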